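\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\KL}{\mathrm{KL}}

\title{Breakdown of the N-mixture occupancy model\\ under many visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how closely the closure assumption must hold for the N-mixture occupancy model to estimate abundance, and how the estimator behaves when it does not. Suppose that a fraction $1-c$ of the individuals are transients and that each site is visited $T$ times. The maximum likelihood estimator is consistent when $T^2(1-c)$ tends to a limit below an explicit threshold. Above the threshold it jumps to integer multiples of the true abundance, and it reaches order $T^{1/2}$ while $1-c$ is still tending to zero. For almost every fixed $c$ it diverges with exponent $1/5$. These results belong to a general theory that allows movement, serial dependence and heterogeneous detection. The estimator stays bounded if and only if the detection hazards of the sites lie on an arithmetic grid. With $d$ generic sources of detections its growth exponent is $(d-1)/(3d-1)$, and under continuous heterogeneity it is asymptotic to an explicit constant times $T^{1/3}$. Zero inflation protects the occupancy estimate but not the abundance estimate, and a negative binomial abundance distribution makes the divergence faster.
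\end{abstract}

\section{Introduction}

Records of whether a species was detected are among the cheapest data in wildlife monitoring. When visits are repeated, such records give estimates of occupancy that allow for imperfect detection (MacKenzie et al., 2002). The N-mixture occupancy model of Royle and Nichols (2003) also gives an estimate of abundance, by attributing differences in detection frequency among sites to differences in the number of individuals. Haines (2016) studied its likelihood and its zero-inflated version, and Royle (2004) introduced the analogue for counts. Camera traps and acoustic recorders now make it easy to collect very many visits per site.

The model assumes that each site holds the same individuals throughout the survey and that all individuals are equally detectable. Neither assumption is exactly true, so the practical question is how much error can be tolerated. Numerical studies of N-mixture models show that modest violations can cause large biases (Barker et al., 2018; Duarte et al., 2018; Link et al., 2018; Nakashima, 2020). Infinite or implausibly large estimates also occur, especially with a negative binomial abundance distribution (Joseph et al., 2009; Dennis et al., 2015; K\'ery, 2018).

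The closest theoretical work is that of Huynh and Hwang (2023). In their N$_c$-mixture model a fraction $c$ of the individuals are residents and the rest are replaced at every visit. They proved that, with two visits, the N-mixture estimator of the mean abundance $\mu$ converges to $\mu/c$. They obtained the same limit for a moment estimator with any number of visits. For the maximum likelihood estimator with more than two visits they treated the limit $c\to0$, and suggested that the bias grows as $c$ moves away from $1$. For time-to-detection data, Huynh (2026a) studies when the abundance estimate is finite, and Huynh (2026b) derives the limits of paired-visit estimators under several departures from the model. All of these results keep the number of visits fixed.

We let the number of visits $T$ grow with the number of sites, and find behavior that the formula $\mu/c$ does not suggest. The tolerance for transients is of order $T^{-2}$. Beyond it the estimator moves through integer multiples of $\mu$ and then diverges. The bias is not monotone in $c$: with many visits, a nearly closed population gives a larger estimate than a clearly open one.

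The cause is that the model places the detection hazard of every site on a grid whose spacing is the hazard of one individual. Many visits locate the hazard of a site accurately. If the hazards do not fit the grid, the likelihood selects a finer grid, which means more individuals with a lower detection probability. Huynh (2026b) notes the underlying ambiguity, that an individual can be replaced by several less detectable ones. The search for a grid that fits noisy measurements also appears in Kendall (1974). Here it competes with the Poisson assumption, which penalizes fine grids, and we determine the outcome of this competition. The argument is not tied to the N$_c$-mixture model and covers general forms of movement and heterogeneity.

Section 2 gives the results for the N$_c$-mixture model. Section 3 treats general departures, other abundance distributions and occupancy. Section 4 works out two examples, and Section 5 is a discussion. All proofs are in Appendix A.

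\section{N$_c$-mixture model}

\subsection{Notation and estimation}

A survey has $n$ independent sites and $T$ visits. In the N$_c$-mixture model, site $i$ holds $K_i+M_{ij}$ individuals at visit $j$. The variables $K_i$ and $M_{ij}$ are independent and Poisson, with means $c\mu$ and $(1-c)\mu$. Each individual is detected independently with probability $r\in(0,1)$. Let $Y_i$ be the number of visits at which the species is detected at site $i$. Then
\begin{equation}\label{nc}
Y_i\mid K_i\sim\mathrm{Bino}\bigl(T,\,1-e^{-a-\theta K_i}\bigr),\qquad
\theta=-\log(1-r),\quad a=(1-c)\mu r .
\end{equation}
In the zero-inflated version, ZIN$_c$, a site follows (\ref{nc}) with probability $\psi>0$ and is empty otherwise.

The analyst assumes closure. We describe the fitted model by an abundance distribution $F$ on $\{0,1,\dots\}$ and a number $s>0$, the individual detection probability being $1-e^{-1/s}$. The likelihood is $\prod_i f(Y_i;F,s)$, where
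\begin{equation}\label{lik}
f(y;F,s)=\binom Ty\sum_{k\ge0}F(k)\,(1-e^{-k/s})^{y}\,e^{-k(T-y)/s}.
\end{equation}
Write $\Po(k;\lambda)=e^{-\lambda}\lambda^k/k!$. The N-mixture model takes $F=\Po(\cdot\,;\lambda)$, and the zero-inflated N-mixture (ZIN) model mixes this distribution with a point mass at zero. In either model, $\tilde\mu$ and $\tilde r$ denote the maximum likelihood estimators of $\lambda$ and of the detection probability. In the ZIN model $\tilde\psi$ is the fitted weight of the Poisson component. In every setting below, these estimators exist with probability tending to one, and the results hold for any choice of global maximizer.

All limits are taken as $T\to\infty$ with $n=n_T\to\infty$, and random quantities converge in probability. There is no upper limit on $n$. We write $U\asymp_P V$ when both $U/V$ and $V/U$ are $O_P(1)$. The distance from $x$ to the nearest integer is $\|x\|$, and $0\log0=0$.

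\subsection{Behavior of the estimators near closure}

We first let $c=c_T$ tend to $1$, with $\mu$ and $r$ fixed. Let $K$ be Poisson with mean $\mu$. For integers $j\ge1$ and for $\tau\ge0$, define
\[
A_j=-E\log\Po(jK;j\mu),\qquad
\Gamma_j(\tau)=A_j+\frac{\tau\mu r\theta e^{-\mu}}{j},\qquad
\tau_*=\frac{e^{\mu}}{\mu r\theta}\min_{j\ge2}\frac{j(A_j-A_1)}{j-1}.
\]

\begin{proposition}\label{near}
Let the N-mixture model be fitted to data from the N$_c$-mixture model, and let $n/T\to\infty$.
\begin{enumerate}
\item[(a)] Suppose that $T^2(1-c)\to\tau\in[0,\infty)$. There is a random integer $\tilde\jmath$, which minimizes $\Gamma_j(\tau)$ with probability tending to one, such that
\[
\tilde\mu-\tilde\jmath\mu\to0,\qquad \tilde r-\{1-(1-r)^{1/\tilde\jmath}\}\to0 .
\]
The threshold $\tau_*$ is positive and finite. If $\tau<\tau_*$, both estimators are consistent. If $\tau>\tau_*$, then $\tilde\jmath\ge2$ with probability tending to one.
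\item[(b)] Suppose that $T^2(1-c)\to\infty$ and $T^{1/2}(1-c)\to0$. Then
\[
\frac{\tilde\mu}{\mu}\left[\frac{\theta e^{-\mu}\,T\{1-e^{-T(1-c)\mu r}\}}{E\{K\log(K/\mu)\}}\right]^{-1/2}\to1 .
\]
\end{enumerate}
\end{proposition}

Proposition \ref{near} locates the point at which closure fails for the purpose of estimating abundance. The scale $T^{-2}$ has a simple explanation. A proportion of order $T(1-c)$ of the sites have no resident but record a transient. The fitted model must give each of them a resident that was missed at almost every visit, which costs order $T$ in log-likelihood. The cost is divided by $j$ if every true individual is replaced by $j$ less detectable ones, and $A_j-A_1$ is the price of that replacement.

By part (b), $\tilde\mu\asymp_P T(1-c)^{1/2}$ when $1-c$ lies between $T^{-2}$ and $T^{-1}$. It has order $T^{1/2}$ when $1-c$ is at least of order $T^{-1}$ and is $o(T^{-1/2})$. In this whole range the two-visit limit $\mu/c$ tends to $\mu$.

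\medskip\noindent\textbf{Remark 1.} Model (\ref{nc}) also describes a closed population with mean $c\mu$ and a false-positive probability $1-e^{-a}$ per visit, an error of the kind considered by Royle and Link (2006). The tolerance for false positives is therefore also of order $T^{-2}$.

\subsection{Behavior of the estimators for a fixed community parameter}

For fixed $c$, the answer depends on the ratio $\alpha=a/\theta$, the hazard due to transients in units of one resident. Recall that $\alpha$ is \emph{badly approximable} if $v\|v\alpha\|$ is bounded away from zero over the integers $v\ge1$. Every quadratic irrational has this property.

\begin{proposition}\label{fixed}
Let the N-mixture or ZIN model be fitted to data from the N$_c$-mixture or ZIN$_c$ model with fixed parameters and $0<c<1$. Then $\tilde\mu=O_P(T^{1/3})$. If $\alpha$ is rational, $\tilde\mu=O_P(1)$, and otherwise $\tilde\mu\to\infty$. For each $\mu$ and $r$ and Lebesgue almost every $c$,
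\[
\frac{\log\tilde\mu}{\log T}\to\frac15 .
\]
If $\alpha$ is badly approximable, then $\tilde\mu\asymp_P T^{1/5}$.
\end{proposition}

Apart from a countable set of values of $c$, any fixed proportion of transients thus sends the estimate to infinity. Propositions \ref{near} and \ref{fixed} also show that the bias is not monotone in $c$. For large $T$ and $n/T$, the estimate at $c=1-1/T$ is of larger order than the estimate at any fixed $c\in(0,1)$.

\section{General departures from the N-mixture model}

\subsection{Assumptions}

We now drop model (\ref{nc}). Suppose that site $i$ has a long-run detection probability $p_i=1-e^{-X_i}$, and call $X_i\in[0,\infty)$ its \emph{hazard}. For each $T$ the pairs $(X_i,Y_i)$ are independent and identically distributed. The distribution of the hazard $X$ does not depend on $T$. Put
\[
\hat p_i=\frac{Y_i}{T},\qquad V_i=\frac{T(\hat p_i-p_i)^2}{p_i(1-p_i)},\qquad I(x)=\frac1{e^x-1},\qquad J=E\{I(X);X>0\},
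\]
with $V_i=0$ when $X_i=0$. We assume the following.
\begin{enumerate}
\item[(C1)] $Y_i=0$ whenever $X_i=0$, and $\sup_T E(V_i)<\infty$.
\item[(C2)] $0<J<\infty$, $E\{X\log(1+X)\}<\infty$, and $X$ is not constant on $\{X>0\}$.
\end{enumerate}
The bound in (C1) holds if $Y_i$ is binomial given $X_i$. It also holds if the detections at each site form a stationary sequence with mean $p_i$ and the sum of their absolute autocorrelations is bounded over sites. Thus individuals may move, interact and differ in detectability.

We say that $X$ \emph{lies on a grid} if, for some $s>0$, the variable $sX$ is almost surely an integer. This is the case when the N-mixture model is true.

We also allow other abundance distributions in (\ref{lik}). A family of distributions is \emph{admissible} if it contains the Poisson distributions and if, for each member $F$, it contains the distributions proportional to $e^{tk}F(k)$ for all $t$ near zero. The Poisson family, the negative binomial family with its Poisson limit, their zero-inflated versions and finite Poisson mixtures are all admissible. We write $\tilde m$ for the mean of the fitted distribution. For a general family the likelihood need not attain its supremum, and statements about $\tilde m$ and $\tilde r$ refer to every maximizer when there is one.

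\subsection{Behavior of the estimators}

\begin{proposition}\label{general}
Assume (C1) and (C2).
\begin{enumerate}
\item[(a)] If $X$ does not lie on a grid, then $\tilde m\to\infty$ and $\tilde r\to0$ for every admissible family.
\item[(b)] For the N-mixture and ZIN models, $\tilde\mu=O_P(T^{1/3})$. Moreover, $\tilde\mu=O_P(1)$ if $X$ lies on a grid, and $\tilde\mu\to\infty$ otherwise.
\item[(c)] If $X$ does not lie on a grid, the N-mixture occupancy estimator $1-e^{-\tilde\mu}$ tends to $1$, whereas the ZIN estimator $\tilde\psi$ tends to $P(X>0)$.
\end{enumerate}
\end{proposition}

No admissible choice of abundance distribution prevents the divergence. Part (c) separates the two ways of estimating occupancy. The rate derived from the Poisson mean tends to one however many sites are empty, while the zero-inflation parameter remains consistent.

The speed of divergence depends on the number of sources of detections. Suppose that
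\begin{equation}\label{sources}
X=B_1\xi_1+\dots+B_d\xi_d,\qquad d\ge2 .
\end{equation}
Here $\xi_1,\dots,\xi_d$ are positive constants, and $B=(B_1,\dots,B_d)$ is a random vector of nonnegative integers with finite second moments whose possible values generate the group $\mathbb Z^d$. Residents and transients give $d=2$. A closed population with $d$ classes of individuals, each with its own detection probability, is another example. Put $\alpha_l=\xi_l/\xi_d$ for $l<d$, and $\omega=1/(d-1)$. For $\varepsilon\ge0$, consider the condition
\begin{equation}\label{dio}
\inf_{v=1,2,\dots}\ v^{\omega+\varepsilon}\max_{l<d}\|v\alpha_l\|>0 .
\end{equation}
By the Borel--Cantelli lemma, almost every $(\alpha_1,\dots,\alpha_{d-1})$ satisfies (\ref{dio}) for all $\varepsilon>0$. The badly approximable vectors are those that satisfy it with $\varepsilon=0$ (Schmidt, 1980).

\begin{proposition}\label{rank}
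Assume (C1) and (\ref{sources}), and fit the N-mixture or ZIN model. If (\ref{dio}) holds for all $\varepsilon>0$, then
\[
\frac{\log\tilde\mu}{\log T}\to\frac{d-1}{3d-1}.
\]
If it holds with $\varepsilon=0$, then $\tilde\mu\asymp_P T^{(d-1)/(3d-1)}$.
\end{proposition}

The exponent increases to $1/3$ with $d$. This value is attained when the hazard varies continuously, and then the limiting constant can be found. Let $\nu_*=E(X)$ for the N-mixture model and $\nu_*=E(X\mid X>0)$ for the ZIN model. In both cases put $H=E\{X\log(X/\nu_*)\}$, which is positive by Jensen's inequality and (C2).

\begin{proposition}\label{cube}
Assume (C1) and (C2), let $X$ have a density on $(0,\infty)$ and possibly an atom at zero, and let $n/\log T\to\infty$. For the N-mixture and ZIN models,
\[
\frac{\tilde\mu}{T^{1/3}}\to\nu_*\left(\frac{J}{12H}\right)^{1/3},\qquad
T^{1/3}\,\tilde r\to\left(\frac{12H}{J}\right)^{1/3}.
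\]
\end{proposition}

The proof shows that, up to a term free of the parameters, the profile negative log-likelihood per site behaves like $Hs+JT/(24s^2)$. The first term is the cost of describing the hazards by a Poisson variable on a grid of spacing $1/s$. The second is the cost of rounding them to that grid. Proposition \ref{cube} applies even to a closed population whose individual detection probability has a density on an arbitrarily short interval within $(0,1)$.

Since the first term restrains the estimator, one may expect a more flexible abundance distribution to diverge faster. This is so.

\begin{proposition}\label{nb}
Let an admissible family contain the geometric distributions, as the negative binomial family does. Under the conditions of Proposition \ref{cube}, $(T/\log T)^{1/2}/\tilde m=O_P(1)$. Under the conditions of Proposition \ref{rank}, $T^{\eta}/\tilde m\to0$ for every $\eta<(d-1)/(2d)$.
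\end{proposition}

For the N$_c$-mixture model with almost any $c$, replacing the Poisson by the negative binomial distribution therefore raises the exponent from $1/5$ to at least $1/4$.

\section{Examples}

\subsection{Example 1. The tolerance for transients}

Take $\mu=1$ and $r=0.5$, one of the settings simulated by Huynh and Hwang (2023). Summing the Poisson series gives $A_1\approx1.305$, $A_2\approx2.078$ and $A_3\approx2.773$, and $\mu r\theta e^{-\mu}\approx0.1275$. The limit of $\tilde\mu$ is $1$ for $\tau$ below $\tau_*\approx12.1$. It equals $2$ from there to $\tau\approx32.7$, where it jumps to $3$. With $T=100$, the first jump corresponds to about $0.12\%$ of individuals being transients. This figure comes from the limit theorem and is not an exact finite-sample value.

\subsection{Example 2. Relative abundance}

A biased estimator may still be useful for comparing populations. Suppose that site $i$ has an intensity $\zeta_i$ with a density, and holds an independent Poisson number of individuals with mean $\zeta_i$ at each visit. Then $X_i=r\zeta_i$, and we assume the conditions of Proposition \ref{cube}. A second population has $w>1$ times the abundance, so its hazard is distributed as $wX$. Both are surveyed with the same $T$ and fitted separately. Since $\nu_*$ and $H$ are multiplied by $w$, the ratio of the two estimates tends to
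\[
\left\{\frac{w^2E\,I(wX)}{E\,I(X)}\right\}^{1/3}<w^{1/3},
\]
where the inequality follows from $wI(wx)<I(x)$. An eightfold increase is thus reported as less than a doubling. If $X$ is bounded away from zero, the limit tends to $0$ as $w\to\infty$, so a large increase is reported as a decline.

\section{Discussion}

Additional visits are usually regarded as the remedy for an unreliable N-mixture estimate. When the model is slightly wrong they can have the opposite effect, because they reveal that the site hazards do not lie on the assumed grid. The estimate then grows with survey effort. This suggests a simple check, which is to refit the model to nested subsets of the visits. A rise in estimated abundance, with a matching fall in estimated detection probability, is the pattern described here. If the goal is occupancy, Proposition \ref{general} favors an explicit zero-inflation parameter.

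The results are asymptotic, and we have not studied by simulation how large $T$ must be for the limits to be accurate. Several questions remain open.
\begin{itemize}
\item The N$_c$-mixture results do not cover sequences with $1-c\to0$ for which $T^{1/2}(1-c)$ does not tend to zero.
\item Proposition \ref{nb} gives only lower bounds for the negative binomial model.
\item Models with covariates, and the model for counts, need separate analyses.
\end{itemize}

\appendix
\section{Proofs}

\subsection{Preliminary lemmas}

Let $\KL(p,q)$ be the Kullback--Leibler divergence between Bernoulli distributions with means $p$ and $q$, and put $D(p,u)=\KL(p,1-e^{-u})$. Dividing (\ref{lik}) by the saturated binomial likelihood shows that maximum likelihood minimizes
\[
Q=\frac1n\sum_{i=1}^n\phi_i,\qquad
\phi_i=-\log\sum_{k\ge0}F(k)e^{-TD(\hat p_i,k/s)}\ \ge0 .
\]
Let $\tilde Q$ be the infimum of $Q$ over the fitted family, and $\tilde s$ the fitted value of $s$. For the N-mixture and ZIN models we write $\lambda=\nu s$. Define
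\[
h(u,\nu)=u\log(u/\nu)-u+\nu\ge0,\qquad h_\delta(x,\nu)=\inf_{u\ge0,\ |u-x|\le\delta}h(u,\nu).
\]
The letters $\kappa$ and $C$ denote positive constants that may change from line to line.

We use three elementary facts. First, $\KL(p,q)\le(p-q)^2/\{q(1-q)\}$, so $T\,\KL(\hat p_i,p_i)\le V_i$ when $X_i>0$. Second, for $0<p<1$ the function $D(p,\cdot)$ and its derivative vanish at $-\log(1-p)$, and
\begin{equation}\label{second}
\partial_u^2D(p,u)=p\,g(u),\qquad g(u)=\frac1{4\sinh^2(u/2)},\qquad (1-e^{-x})g(x)=I(x).
\end{equation}
Third, by Stirling's inequalities,
\begin{equation}\label{stirling}
s\,h(k/s,\nu)\le-\log\Po(k;\nu s)\le s\,h(k/s,\nu)+1+\log(1+k).
\end{equation}

Given $L\ge1$, call site $i$ \emph{good} if $1/L\le X_i\le L$ and $V_i\le\log T$. When $E(V_i)$ is bounded, the proportion of sites with $V_i>\log T$ is $o_P(1)$.

\begin{lemma}\label{lower}
Fix $L\ge1$ and $\varepsilon\in(0,1)$. For every sufficiently small $\delta>0$ there are $\kappa$ and $C$ such that the following hold for all large $T$ and all good sites. We have $0<Y_i<T$ and
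\begin{equation}\label{far}
D(\hat p_i,u)\ge\kappa\quad\text{whenever }|u-X_i|>\delta .
\end{equation}
For all $F$ and $s$,
\begin{equation}\label{gridcost}
\phi_i\ge\kappa T\|sX_i\|^2/s^2-C\log T .
\end{equation}
For all parameter values in the N-mixture and ZIN models,
\begin{equation}\label{both}
\phi_i\ge\min\bigl\{\kappa T,\ (1-\varepsilon)s\,h_\delta(X_i,\nu)+W_i\bigr\}-\log(2/\varepsilon),
\end{equation}
where $W_i=\max\{0,\ \tfrac12(1-\varepsilon)TI(X_i)\|sX_i\|^2/s^2-C\log T\}$.
\end{lemma}

\begin{proof}
At a good site, $|\hat p_i-p_i|\le(T^{-1}\log T)^{1/2}$. Hence $0<Y_i<T$ for large $T$, and $\hat x_i=-\log(1-\hat p_i)$ satisfies $(\hat x_i-X_i)^2\le CT^{-1}\log T$. Pinsker's inequality gives (\ref{far}). For $|u-X_i|\le\delta$, Taylor's formula, (\ref{second}) and uniform continuity give
\[
D(\hat p_i,u)\ge\tfrac12(1-\varepsilon/2)I(X_i)(u-\hat x_i)^2 .
\]
Since $(u-\hat x_i)^2\ge(1-\varepsilon/2)(u-X_i)^2-(2/\varepsilon)(\hat x_i-X_i)^2$, it follows that $TD(\hat p_i,k/s)\ge W_i$ whenever $|k/s-X_i|\le\delta$. Now $\phi_i\ge T\inf_kD(\hat p_i,k/s)$ and $\|sX_i\|/s\le L$, which gives (\ref{gridcost}).

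Let $N$ be Poisson with mean $\nu s$ and put $R=s\,h(N/s,\nu)$. The two Chernoff bounds give $P(R>t)\le2e^{-t}$, so $Ee^{(1-\varepsilon)R}\le2/\varepsilon$. For the N-mixture model, therefore,
\[
\phi_i\ge\inf_k\bigl\{TD(\hat p_i,k/s)+(1-\varepsilon)s\,h(k/s,\nu)\bigr\}-\log(2/\varepsilon).
\]
Zero inflation can only increase $\phi_i$ when $Y_i>0$. Separating the cases $|k/s-X_i|>\delta$ and $|k/s-X_i|\le\delta$ proves (\ref{both}).
\end{proof}

For $s\ge1$, let $u_i$ be a point of $\{1/s,2/s,\dots\}$ nearest to $X_i$ if $X_i>0$, and let $u_i=0$ otherwise. Put
\[
\Lambda(s)=E\{I(X_i)(u_i-X_i)^2;\,X_i>0\}\le J/s^2 .
\]

\begin{lemma}\label{upper}
If $X_i>0$, $s\ge1$ and $\varepsilon>0$, then
\begin{align}
D(p_i,u_i)&\le C\,I(X_i)(u_i-X_i)^2,\label{quad}\\
TD(\hat p_i,u_i)&\le(1+1/\varepsilon)V_i+TD(p_i,u_i)+\varepsilon TI(X_i)(u_i-X_i)^2,\label{noise}
\end{align}
with an absolute constant $C$. Under (C1) and (C2), for every admissible family and every deterministic sequence $s_T\ge1$,
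\begin{equation}\label{order}
\tilde Q=O_P\{s_T+T\Lambda(s_T)\}.
\end{equation}
In particular $\tilde Q=O_P(T^{1/3})$. If the family contains the geometric distributions, then $\tilde Q=O_P(\log T)$.
\end{lemma}

\begin{proof}
Every $v$ between $u_i$ and $X_i$ satisfies $X_i-v\le\min(1,v)$. The function $g$ is decreasing and $|(\log g)'(v)|=\coth(v/2)\le1+2/v$, so $g(v)\le e^3g(X_i)$. This proves (\ref{quad}).

Write $q=1-e^{-u_i}$. Then
\[
D(\hat p_i,u_i)=\KL(\hat p_i,p_i)+D(p_i,u_i)+(\hat p_i-p_i)(\operatorname{logit}p_i-\operatorname{logit}q).
\]
The derivative of $\operatorname{logit}(1-e^{-v})$ is $1/(1-e^{-v})$, which is at most $2/p_i$ for $v\ge X_i/2$. Thus $T$ times the last term is at most $2\{V_iTI(X_i)\}^{1/2}|u_i-X_i|$, and (\ref{noise}) follows.

Keeping only the term $k=su_i$ in the definition of $\phi_i$ gives
\begin{equation}\label{oneterm}
\phi_i\le TD(\hat p_i,u_i)-\log F(su_i).
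\end{equation}
The first term is zero when $X_i=0$, and its expectation is at most $C\{1+T\Lambda(s)\}$. If $F$ is Poisson with mean $s$, the second term has expectation at most $Cs$, by (\ref{stirling}) and (C2). Markov's inequality proves (\ref{order}), and $s_T=T^{1/3}$ gives the next claim. If $F$ is geometric with mean $s$, the second term is at most $\log(1+s)+u_i$, and we take $s=T^{1/2}$.
\end{proof}

\begin{lemma}\label{size}
Suppose there are $0<x_1<x_2$ with the following property: for each neighborhood of either point, the proportion of sites that have $X_i$ in it and $V_i\le\log T$ exceeds a positive constant with probability tending to one. Suppose also that $\tilde Q=o_P(T)$. Then, with probability tending to one:
\begin{enumerate}
\item[(a)] for an admissible family, every maximizer satisfies $\tilde m\ge\kappa\tilde s$;
\item[(b)] for the N-mixture and ZIN models a maximizer exists, and every maximizer satisfies $\tilde\mu\ge\kappa\tilde s$ and $\tilde s+\tilde\mu\le C(1+\tilde Q)$.
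\end{enumerate}
\end{lemma}

\begin{proof}
Take $L$ so that both points are interior to $[1/L,L]$, and take $\delta<1/(2L)$ small.

(a) At a maximizer, let $\pi_i(k)=F(k)\exp\{\phi_i-TD(\hat p_i,k/\tilde s)\}$ be the fitted conditional distribution of abundance at site $i$. Differentiating the log-likelihood along the distributions proportional to $e^{tk}F(k)$, at $t=0$, gives
\[
\tilde m=n^{-1}\sum_i\sum_kk\,\pi_i(k).
\]
At a good site, (\ref{far}) shows that $\pi_i$ gives mass at most $e^{\phi_i-\kappa T}$ to $\{k:|k/\tilde s-X_i|>\delta\}$. Since $\tilde Q=o_P(T)$, this is at most $1/2$ at all but a proportion $o_P(1)$ of the sites. At the remaining good sites $\pi_i$ has mean at least $\tilde s/(4L)$.

(b) If $\delta$ is small enough, then for each $\nu>0$ one of the two points $x_l$ satisfies $h(u,\nu)\ge\kappa(1+\nu)$ for all $|u-x_l|\le2\delta$. Indeed, we may use $x_2$ if $\nu\le(x_1+x_2)/2$ and $x_1$ otherwise. By (\ref{both}), with probability tending to one,
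\[
Q\ge\kappa\min(T,s+\lambda)-C\qquad\text{for all parameter values.}
\]
Hence $s+\lambda\le C(1+\tilde Q)$ on the set $\{Q\le\tilde Q+1\}$. The likelihood of a site with $0<Y_i<T$ tends to zero if $s$, $\lambda$ or the weight of the Poisson component tends to zero. The set is therefore compact, and a maximizer exists. Finally $\tilde\mu\ge\tilde m$, and part (a) applies.
\end{proof}

Under (C1) and (C2) the hypotheses of Lemma \ref{size} hold, by the law of large numbers and Lemma \ref{upper}.

\begin{lemma}\label{ulln}
Let $w$ be a bounded measurable function that vanishes outside $[1/L,L]$. If $\log(2+S_T)=o(n)$, then
\[
\sup_{0<s\le S_T}\Bigl|\,n^{-1}\sum_{i\ \mathrm{good}}w(X_i)\|sX_i\|^2-E\{w(X)\|sX\|^2\}\Bigr|\to0 .
\]
If $X$ has a density on $(0,\infty)$ and $w(X)$ is any integrable variable vanishing on $\{X=0\}$, then $E\{w(X)\|sX\|^2\}\to E\,w(X)/12$ as $s\to\infty$.
\end{lemma}

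\begin{proof}
Including the sites with $V_i>\log T$ changes the average by $o_P(1)$, uniformly in $s$. The summands are bounded and uniformly Lipschitz in $s$. Apply Hoeffding's inequality on a net of $O(1+S_T)$ values of $s$. The second claim is the Riemann--Lebesgue lemma for the periodic function $\|t\|^2$, whose mean is $1/12$.
\end{proof}

\subsection{Proof of Proposition \ref{general}}

(a) Choose $L_0$ with $P(1/L_0\le X\le L_0)>0$, put $s_0=1/(2L_0)$, and fix $S>s_0$. For $s\le s_0$ and $1/L_0\le x\le L_0$ we have $\|sx\|/s=x\ge1/L_0$. Next consider the compact sets
\[
\{s\in[s_0,S]:\ E(\|sX\|^2;\,1/L\le X\le L)=0\}.
\]
They decrease in $L$, and their intersection is empty because $X$ does not lie on a grid. So one of them is empty, and for that $L$ the expectation is bounded away from zero on $[s_0,S]$. By (\ref{gridcost}) and Lemma \ref{ulln}, with probability tending to one, $Q\ge\kappa T-C\log T$ for all $F$ and all $s\le S$. Since $\tilde Q=O_P(T^{1/3})$ and $S$ is arbitrary, $\tilde s\to\infty$. Thus $\tilde r\to0$, and $\tilde m\to\infty$ by Lemma \ref{size}(a).

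(b) Lemmas \ref{upper} and \ref{size}(b) give $\tilde s+\tilde\mu=O_P(T^{1/3})$. If $X$ lies on a grid, then $\Lambda(s)=0$ for some fixed $s\ge1$, so $\tilde Q$ and $\tilde\mu$ are $O_P(1)$. Otherwise $\tilde\mu\ge\tilde m\to\infty$.

(c) The first claim follows from (b). Let $n_+$ be the number of sites with $Y_i>0$. Maximizing the ZIN likelihood over the weight of the Poisson component gives
\[
\tilde\psi=\min\Bigl\{1,\frac{n_+}{n(1-f_0)}\Bigr\},\qquad f_0=\exp\{-\tilde\mu(1-e^{-T/\tilde s})\}.
\]
By the proof of (b), $f_0\to0$. If $Y_i=0$, then $V_i\ge TX_i$, so (C1) implies $P(Y_i=0,X_i>0)\to0$. Hence $n_+/n\to P(X>0)$. \qed

\subsection{Proofs of Propositions \ref{rank} and \ref{fixed}}

Assume (\ref{dio}) for a given $\varepsilon\ge0$. If $sX$ were almost surely an integer, every $s\xi_l$ would be an integer and every $\alpha_l$ rational, contrary to (\ref{dio}). So $X$ does not lie on a grid. Since $X\ge\min_l\xi_l$ on $\{X>0\}$, condition (C2) holds. By Proposition \ref{general}, $\tilde s\to\infty$.

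\emph{Upper bound.} Put $U=T^{1/(3+2\omega)}=T^{(d-1)/(3d-1)}$. Dirichlet's theorem on simultaneous approximation (Schmidt, 1980) states that for every real $U>1$ there is an integer $1\le v\le U$ with $\max_l\|v\alpha_l\|\le U^{-\omega}$. By (\ref{dio}), $v\ge\kappa U^{\omega/(\omega+\varepsilon)}$. Take $s_T=v/\xi_d$. For large $T$, every site with $X_i>0$ has
\[
|u_i-X_i|=\|s_TX_i\|/s_T\le(B_{i1}+\dots+B_{id})\,U^{-\omega}/s_T .
\]
Thus $\Lambda(s_T)\le CU^{-2\omega}/v^2$. By (\ref{order}) and Lemma \ref{size}(b),
\begin{equation}\label{rankup}
\tilde Q+\tilde\mu=O_P\bigl(U^{1+2\varepsilon/(\omega+\varepsilon)}\bigr).
\end{equation}

\emph{Lower bound.} Let $s\ge1/\xi_d$, and let $v$ be an integer nearest to $s\xi_d$. Then $\|v\alpha_l\|\le\|s\xi_l\|+\alpha_l\|s\xi_d\|$, so (\ref{dio}) gives $\max_{l\le d}\|s\xi_l\|\ge\kappa s^{-\omega-\varepsilon}$. Finitely many nonzero possible values of $B$ generate $\mathbb Z^d$. Let $x_1,\dots,x_k$ be the corresponding hazards. Each $\xi_l$ is an integer combination of them, so $\max_j\|sx_j\|\ge\kappa s^{-\omega-\varepsilon}$. For $L$ large, each $x_j$ is the hazard of a positive proportion of good sites. By (\ref{gridcost}), for every admissible family,
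\begin{equation}\label{ranklow}
T\,\tilde s^{-2-2\omega-2\varepsilon}=O_P(\tilde Q+\log T).
\end{equation}
If $\varepsilon=0$, then (\ref{rankup}) and (\ref{ranklow}) give $\tilde\mu=O_P(U)$ and $U/\tilde s=O_P(1)$. Together with $\tilde\mu\ge\kappa\tilde s$, this proves $\tilde\mu\asymp_PU$. If (\ref{dio}) holds for all $\varepsilon>0$, the same bounds with $\varepsilon\downarrow0$ give $\log\tilde\mu/\log U\to1$. This proves Proposition \ref{rank}.

For Proposition \ref{fixed}, let $Z$ indicate that a site follows (\ref{nc}), with $Z=1$ in the N$_c$-mixture model. Then $X=Za+ZK_i\theta$, and (C1) and (C2) hold. This is (\ref{sources}) with $\xi=(a,\theta)$ and $B=(Z,ZK_i)$, whose values $(1,0)$ and $(1,1)$ generate $\mathbb Z^2$. The hazard lies on a grid exactly when $\alpha$ is rational, and $\alpha$ is a nonconstant affine function of $c$. Apply Propositions \ref{general} and \ref{rank}. \qed

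\subsection{Proofs of Propositions \ref{cube} and \ref{nb}}

Under the conditions of Proposition \ref{cube}, $X$ does not lie on a grid, so $\tilde s\to\infty$. By Lemma \ref{ulln} there are $L$, $S$ and $\kappa$ such that, with probability tending to one, $n^{-1}\sum_{i\ \mathrm{good}}\|sX_i\|^2\ge\kappa$ for all $S\le s\le T$. By (\ref{gridcost}), for every admissible family,
\begin{equation}\label{contlow}
T/\tilde s^2=O_P(\tilde Q+\log T).
\end{equation}
(The bound is trivial when $\tilde s>T$.) Proposition \ref{nb} follows from (\ref{ranklow}), (\ref{contlow}), the bound $\tilde Q=O_P(\log T)$ and Lemma \ref{size}(a).

For Proposition \ref{cube}, write $s=\sigma T^{1/3}$. By (\ref{contlow}) and Lemmas \ref{upper} and \ref{size}(b), the estimator $(\tilde\sigma,\tilde\nu)$ is tight in $(0,\infty)^2$. Let $\chi=1$ for the N-mixture model and $\chi=1\{X>0\}$ for the ZIN model, and define
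\[
\Psi(\sigma,\nu)=\sigma E\{\chi h(X,\nu)\}+\frac{J}{24\sigma^2}
=\sigma\{H+E(\chi)\,h(\nu_*,\nu)\}+\frac{J}{24\sigma^2}.
\]
This continuous function has the unique minimizer $\nu=\nu_*$, $\sigma=\{J/(12H)\}^{1/3}$. We show that $T^{-1/3}\tilde Q\le\min\Psi+o_P(1)$, and that $T^{-1/3}Q\ge\Psi-o_P(1)$ uniformly on compact sets. With tightness, these two bounds force $(\tilde\sigma,\tilde\nu)$ to converge to the minimizer. The proposition then follows from $\tilde\mu=\tilde\nu\tilde s$ and $\tilde r=1-e^{-1/\tilde s}$.

\emph{Upper bound.} Fix $(\sigma,\nu)$. In the ZIN model give the Poisson component weight $1/2$. Then $\phi_i\le\log2$ at sites with $X_i=0$, and the Poisson bound increases by at most $\log 2$ elsewhere. Apply (\ref{oneterm}), (\ref{stirling}) and (\ref{noise}).

The variables $h(u_i,\nu)$ are dominated by an integrable function of $X_i$ and converge to $h(X_i,\nu)$. Their average over the sites with $\chi=1$, taken with divisor $n$, therefore tends to $E\{\chi h(X,\nu)\}$. By (\ref{quad}), $s^2D(p_i,u_i)\le CI(X_i)$ when $X_i>0$. By (\ref{second}),
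\[
s^2D(p_i,u_i)-\tfrac12I(X_i)\|sX_i\|^2\to0\qquad\text{for each }X_i>0 .
\]
Dominated convergence, Lemma \ref{ulln} and the weak law for uniformly integrable arrays give $n^{-1}\sum_is^2D(p_i,u_i)\to J/24$. The last term in (\ref{noise}) contributes at most $\varepsilon J/\sigma^2+o_P(1)$ to $T^{-1/3}Q$. All other terms contribute $O_P(T^{-1/3}\log T)$. Since $\varepsilon$ is arbitrary, $T^{-1/3}Q\le\Psi(\sigma,\nu)+o_P(1)$.

\emph{Lower bound.} Restrict $(\sigma,\nu)$ to a compact set. The second entry of the minimum in (\ref{both}) is then $O(T^{1/3})$, so it is the smaller one for large $T$. Sum (\ref{both}) over the good sites. Lemma \ref{ulln} and the uniform law of large numbers for $h_\delta(X_i,\nu)$ show that their contribution to $T^{-1/3}Q$ is at least
\[
(1-\varepsilon)\,E\Bigl\{\sigma h_\delta(X,\nu)+\frac{I(X)}{24\sigma^2};\ 1/L\le X\le L\Bigr\}-o_P(1),
\]
uniformly in the parameters. In the N-mixture model, a site with $X_i=0$ has
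\[
\phi_i=\lambda(1-e^{-T/s})=s\,h(0,\nu)\{1+o(1)\}.
\]
For all other sites use $\phi_i\ge0$. As $\delta\to0$, then $\varepsilon\to0$ and $L\to\infty$, the resulting bound converges to $\Psi$ uniformly on the compact set. \qed

\subsection{Proof of Proposition \ref{near}}

\emph{Preliminaries.} In both parts $Ta^2\to0$. In this proof we use the hazard of the residents alone, $X_i=\theta K_i$, and define $p_i$, $V_i$ and good sites accordingly. For $k\ge1$, model (\ref{nc}) gives
\begin{equation}\label{vbound}
E(V_i\mid K_i=k)\le(1+Ta^2)/r .
\end{equation}
Lemma \ref{lower} is deterministic and still applies. Lemma \ref{size} applies with $x_1=\theta$ and $x_2=2\theta$ once we know that $\tilde Q=o_P(T)$. The mean $c\mu$ of $K_i$ tends to $\mu$, so averages of functions of $K_i$ with polynomial growth converge to their expectations under $K$.

Call a site a \emph{stray} if $K_i=0$ and $Y_i>0$. Its probability is $b/T$, where
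\[
b=Te^{-c\mu}(1-e^{-Ta})\le T .
\]
Let $n_s$ be the number of strays. If $b$ is bounded away from zero, then $nb/T\to\infty$ and $Tn_s/(nb)\to1$. If $b\to0$, then $Tn_s/n\to0$ by Markov's inequality.

We need two bounds for strays. Since $D(p,u)\le u+p^2/(1-e^{-u})$, the term $k=1$ gives
\begin{equation}\label{strayup}
\phi_i\le T/s+(1+s)T\hat p_i^2-\log\Po(1;\lambda),\qquad E(T\hat p_i^2;\,K_i=0)\le a+Ta^2\to0 .
\end{equation}
Next, the conditional mean of $\hat p_i$ at a stray is at most $1/T+a=o(T^{-1/2})$. There is thus a sequence $\gamma_T\to0$ such that $\hat p_i\le\gamma_TT^{-1/2}$ at all but a proportion $o_P(1)$ of the strays. We call these strays \emph{typical}. With $t=p/u$ we have
\[
D(p,u)\ge u(1-p-t+t\log t).
\]
For fixed $C$, a typical stray therefore has $D(\hat p_i,k/s)\ge\{1-o(1)\}k/s$, uniformly over $k\ge1$ and $s\le CT^{1/2}$. Hence
\begin{equation}\label{straylow}
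\phi_i\ge-\log\sum_{k\ge1}\Po(k;\lambda)e^{-\{1-o(1)\}Tk/s}\ge\{1-o(1)\}T/s .
\end{equation}

\medskip\noindent\emph{Part (b).} Here $b\to\infty$. Write $s=\sigma b^{1/2}$ and define
\[
\Psi(\sigma,\nu)=\sigma E\,h(\theta K,\nu)+1/\sigma
=\sigma\bigl[\theta E\{K\log(K/\mu)\}+h(\theta\mu,\nu)\bigr]+1/\sigma .
\]
Fix $(\sigma,\nu)$ and round $s$ up to a multiple of $1/\theta$, so that every $sX_i$ is an integer. At sites with $K_i\ge1$, the term $k=sX_i$ and (\ref{stirling}) give
\[
\phi_i\le V_i+s\,h(X_i,\nu)+1+\log(1+sX_i).
\]
At sites with $K_i=Y_i=0$ we have $\phi_i\le\lambda=s\,h(0,\nu)$. At strays use (\ref{strayup}), noting that $-\log\Po(1;\lambda)\le\lambda$ once $\lambda\ge1$. Summing gives $b^{-1/2}Q\le\Psi(\sigma,\nu)+o_P(1)$.

Thus $\tilde Q=O_P(b^{1/2})$. Lemma \ref{size}(b) gives $\tilde s+\tilde\mu=O_P(b^{1/2})$ and $\tilde\mu\ge\kappa\tilde s$. By (\ref{straylow}), $b/\tilde s=O_P(\tilde Q)$. So $(\tilde\sigma,\tilde\nu)$ is tight in $(0,\infty)^2$.

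Restrict $(\sigma,\nu)$ to a compact set. For large $T$, (\ref{both}) gives $\phi_i\ge(1-\varepsilon)s\,h_\delta(X_i,\nu)-\log(2/\varepsilon)$ at good sites. Sites with $K_i=Y_i=0$ have $\phi_i=\lambda\{1+o(1)\}$. At typical strays, sum the series in (\ref{straylow}) and use $e^x-1\le2x$ for $0\le x\le1$. This is valid because $\lambda e^{-T/(2s)}\to0$, and it gives
\[
\phi_i\ge\lambda-\log(2\lambda)+\{1-o(1)\}T/s .
\]
Summing, and letting $\delta\to0$, $\varepsilon\to0$ and $L\to\infty$, we obtain $b^{-1/2}Q\ge\Psi-o_P(1)$ uniformly on the compact set. As in the proof of Proposition \ref{cube}, $(\tilde\sigma,\tilde\nu)$ converges to the unique minimizer of $\Psi$, which is
\[
\nu=\theta\mu,\qquad\sigma=\bigl[\theta E\{K\log(K/\mu)\}\bigr]^{-1/2}.
\]
Since $\tilde\mu=\tilde\nu\tilde\sigma b^{1/2}$ and $e^{-c\mu}\to e^{-\mu}$, part (b) follows.

\medskip\noindent\emph{Part (a).} Here $b\to\tau\mu re^{-\mu}$. Define the parameter-free quantity
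\[
Q_0=n^{-1}\sum_{i:K_i\ge1}T\,\KL(\hat p_i,p_i),
\]
which is $O_P(1)$ by (\ref{vbound}). Fix $j$ and take $s=j/\theta$ and $\lambda=j\mu$. Use (\ref{strayup}) at strays and the term $k=jK_i$ at all other sites. This gives
\begin{equation}\label{stairup}
\tilde Q\le Q_0+\Gamma_j(\tau)+o_P(1)\qquad\text{for every }j\ge1 .
\end{equation}
Lemma \ref{size}(b) now gives $\tilde s+\tilde\mu=O_P(1)$ and $\tilde\mu\ge\kappa\tilde s$. Let $\tilde\jmath$ be an integer nearest to $\tilde s\theta$. Applying (\ref{gridcost}) to the good sites with $K_i=1$ yields
\[
|\theta-\tilde\jmath/\tilde s|=O_P\{(T^{-1}\log T)^{1/2}\}.
\]
Hence $\tilde\jmath$ is tight and is positive with probability tending to one, and $\tilde\mu$ is tight in $(0,\infty)$.

Fix $j\ge1$. We claim that
\begin{equation}\label{stairlow}
Q\ge Q_0+\Gamma_j(\tau)+h(j\mu,\lambda)-o_P(1),
\end{equation}
uniformly over $|\theta-j/s|\le T^{-1/3}$ and over $\lambda$ in a compact subset of $(0,\infty)$.

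By (\ref{straylow}), the strays contribute at least $\tau\mu r\theta e^{-\mu}/j-o_P(1)$ to $Q$. Sites with $K_i=Y_i=0$ have $\phi_i=-\log\Po(0;\lambda)+o(1)$.

Take $L\ge1/\theta$ and $\delta<\theta/(2j)$, and consider a good site with $K_i=k$. By (\ref{far}), the terms of the mixture with index different from $jk$ sum to at most $e^{-\kappa T}$. The term with index $jk$ is $e^{-o(T)}$. Therefore
\[
\phi_i\ge TD(\hat p_i,jk/s)-\log\Po(jk;\lambda)-o(1).
\]
Let $\mathcal S_k$ be the set of these sites, $\bar p_k$ the mean of their $\hat p_i$, and $p^{(k)}=1-e^{-\theta k}$. For every $q$,
\[
\sum_{\mathcal S_k}\KL(\hat p_i,q)=\sum_{\mathcal S_k}\KL(\hat p_i,\bar p_k)+|\mathcal S_k|\,\KL(\bar p_k,q).
\]
Using this identity at $q=1-e^{-jk/s}$ and at $q=p^{(k)}$ gives
\[
\sum_{\mathcal S_k}D(\hat p_i,jk/s)\ge\sum_{\mathcal S_k}\KL(\hat p_i,p^{(k)})-|\mathcal S_k|\,\KL(\bar p_k,p^{(k)}).
\]
Given $K_i=k$, the variable $T^{1/2}(\hat p_i-p^{(k)})$ has mean $O(T^{1/2}a)\to0$ and bounded fourth moment. It follows that $T^{1/2}(\bar p_k-p^{(k)})\to0$, and hence $T\,\KL(\bar p_k,p^{(k)})\to0$. It also follows that $E(V_i;\,V_i>\log T,\,K_i=k)\to0$. By (\ref{vbound}), the part of $Q_0$ due to sites that are not good therefore has expectation at most $CP(\theta K>L)+o(1)$. For those sites use $\phi_i\ge0$.

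Now sum over all sites and let $L\to\infty$. Since $-E\log\Po(jK;\lambda)=A_j+h(j\mu,\lambda)$, this proves (\ref{stairlow}).

By (\ref{stirling}), $A_j\ge jE\{K\log(K/\mu)\}\to\infty$, so $\Gamma_j(\tau)$ has finitely many minimizers. By tightness, (\ref{stairup}) and (\ref{stairlow}) show that $\tilde\jmath$ is one of them with probability tending to one, and that $h(\tilde\jmath\mu,\tilde\mu)\to0$. Thus $\tilde\mu-\tilde\jmath\mu\to0$. The claim for $\tilde r$ follows from $1/\tilde s-\theta/\tilde\jmath\to0$.

Finally, for $j\ge2$ the numbers $\Po(jk;j\mu)$, $k\ge0$, sum to less than one, so $A_j>A_1$ by Jensen's inequality. As $A_j\to\infty$, the minimum defining $\tau_*$ is attained and is positive. By the definition of $\tau_*$, the value $j=1$ is the only minimizer of $\Gamma_j(\tau)$ when $\tau<\tau_*$, and is not a minimizer when $\tau>\tau_*$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
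\item Barker, R. J., Schofield, M. R., Link, W. A. and Sauer, J. R. (2018). On the reliability of N-mixture models for count data. \emph{Biometrics} 74, 369--377.
\item Dennis, E. B., Morgan, B. J. T. and Ridout, M. S. (2015). Computational aspects of N-mixture models. \emph{Biometrics} 71, 237--246.
\item Duarte, A., Adams, M. J. and Peterson, J. T. (2018). Fitting N-mixture models to count data with unmodeled heterogeneity: bias, diagnostics, and alternative approaches. \emph{Ecological Modelling} 374, 51--59.
\item Haines, L. M. (2016). A note on the Royle--Nichols model for repeated detection--nondetection data. \emph{Journal of Agricultural, Biological, and Environmental Statistics} 21, 588--598.
\item Huynh, H.-D. (2026a). When do time-to-detection surveys give finite abundance estimates? Exact likelihood boundaries for single and repeated visits, and the role of detection heterogeneity. arXiv:2612.21556.
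\item Huynh, H.-D. (2026b). Nonparametric abundance estimation from replicated first-detection times. arXiv:2612.21751.
\item Huynh, H.-D. and Hwang, W.-H. (2023). N$_c$-mixture occupancy model. arXiv:2304.02851.
\item Joseph, L. N., Elkin, C., Martin, T. G. and Possingham, H. P. (2009). Modeling abundance using N-mixture models: the importance of considering ecological mechanisms. \emph{Ecological Applications} 19, 631--642.
\item Kendall, D. G. (1974). Hunting quanta. \emph{Philosophical Transactions of the Royal Society A} 276, 231--266.
\item K\'ery, M. (2018). Identifiability in N-mixture models: a large-scale screening test with bird data. \emph{Ecology} 99, 281--288.
\item Link, W. A., Schofield, M. R., Barker, R. J. and Sauer, J. R. (2018). On the robustness of N-mixture models. \emph{Ecology} 99, 1547--1551.
\item MacKenzie, D. I., Nichols, J. D., Lachman, G. B., Droege, S., Royle, J. A. and Langtimm, C. A. (2002). Estimating site occupancy rates when detection probabilities are less than one. \emph{Ecology} 83, 2248--2255.
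\item Nakashima, Y. (2020). Potentiality and limitations of N-mixture and Royle--Nichols models to estimate animal abundance based on noninstantaneous point surveys. \emph{Population Ecology} 62, 151--157.
\item Royle, J. A. (2004). N-mixture models for estimating population size from spatially replicated counts. \emph{Biometrics} 60, 108--115.
\item Royle, J. A. and Link, W. A. (2006). Generalized site occupancy models allowing for false positive and false negative errors. \emph{Ecology} 87, 835--841.
\item Royle, J. A. and Nichols, J. D. (2003). Estimating abundance from repeated presence--absence data or point counts. \emph{Ecology} 84, 777--790.
\item Schmidt, W. M. (1980). \emph{Diophantine Approximation}. Lecture Notes in Mathematics 785. Springer, Berlin.
\end{list}

\end{document}
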